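# A short proof of local well-posedness for a quasilinear Korteweg–de Vries equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Mietka's theorem that the Hamiltonian quasilinear KdV equation is locally well posed in $H^k$, $k\ge4$, under the original hypotheses on the coefficients. A weighted Fourier–Galerkin scheme replaces parabolic regularization. The scheme is an ordinary differential equation and can be run backwards. Comparing forward and backward approximations gives strong convergence in $H^k$, and with it existence, continuity in time and continuous dependence. No Bona–Smith argument is needed.

## 1. Introduction

Let $X$ be the real line or a circle. We consider real solutions on $X$ of

$$
v_t+p(v)_x+\Big(\sqrt{\kappa(v)}\,\big(\sqrt{\kappa(v)}\,v_x\big)_x\Big)_x=0. \tag{1}
$$

We write $\|\cdot\|_j$ for the norm of $H^j=H^j(X)$.

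**Theorem** (Mietka [10]). *Let $k\ge4$ be an integer and $I$ an open interval. Let $p\in C^{k+1}(I)$ and $\kappa\in C^{k+2}(I)$, with $\kappa>0$. Given a compact set $J\subset I$ and $M>0$, put*

$$U=\{v_0\in H^k:\ \|v_0\|_k\le M,\ v_0(X)\subset J\}.$$

*There is $T>0$ such that, for every $v_0\in U$, equation (1) has a unique $I$-valued solution*

$$v\in Y:=C([0,T];H^k)\cap C^1([0,T];H^{k-3})$$

*with $v(0)=v_0$. The map $v_0\mapsto v$ is continuous from $U$ to $Y$.*

Enlarging $J$ and $M$ makes $U$ an $H^k$-neighbourhood of any given datum. The statement therefore contains the main theorem of [10] and its periodic version.

### Previous proofs

Mietka [10] derives equations for the weighted derivatives $(\sqrt\kappa\,\partial_x)^jv$ by induction and applies a gauge to each. He constructs solutions by fourth-order parabolic regularization. Convergence and continuous dependence come from the Bona–Smith method [5]. This requires bounds above $H^k$, rates of convergence, and an $H^k$ estimate for differences with a second, nonlocal gauge.

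Akhunov, Ambrose and Wright [1] treat fully nonlinear equations, again using gauges, parabolic regularization and mollified data. Iandoli [7] treats more general Hamiltonians on the circle in $H^s$, $s>9/2$, by paradifferential calculus, and notes that his method gives $s>7/2$ for (1).

The nonlinear interpolation theorem of Alazard, Burq, Ifrim, Tataru and Zuily [2] is a general substitute for the Bona–Smith step. Its proof uses frequency envelopes. To apply it, one must still construct the flow and prove a tame estimate above $H^k$.

### What is new

The contribution is the proof. We do not lower the regularity or treat fractional indices. Two steps are, to my knowledge, new.

1. **A Galerkin scheme with the weight inside the projection (Section 4).** Its solutions exist by the Picard–Lindelöf theorem. They satisfy the energy identity up to $O(n^{-1/2})$ in both time directions. There is no viscosity and no commutator with a smoothing operator.
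2. **A forward–backward comparison (Section 5).** The largest possible failure $D$ of strong convergence satisfies $D\le CTD$, so it vanishes for small $T$. This replaces the whole Bona–Smith argument.

The proof uses one weighted integration by parts, applied once in $L^2$ and once in $H^k$. No norm above $H^k$ is propagated, and the equation for a difference is used only in $L^2$. In particular, the coefficients never need to be smoothed.

Several underlying ideas are classical. Powers of the dispersion coefficient are used as weights by Ambrose and Wright [3] and in [10]; see also [6]. Galerkin approximation adapted to the top norm appears in Kato and Lai [8]. Our bound on the residual is a form of the Aubin–Nitsche duality argument. Energy identities are a known way to upgrade weak convergence [4], and time reversal is a standard way to obtain continuity in time [9, Ch. 3]. The additional difficulty here is that the derivative of the energy is not weakly continuous. Section 5 deals with this.

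## 2. Preliminaries

Equation (1) reads $v_t+N(v)=0$, where

$$
N(v)=\kappa v_{xxx}+2\kappa'v_xv_{xx}+\tfrac12\kappa''v_x^3+p'v_x .
$$

Coefficients are evaluated at $v$ unless otherwise indicated, and $\kappa_x$ means $\partial_x(\kappa(v))$. The *residual* of a function $v(t,x)$ is $e_v=v_t+N(v)$.

Choose a compact interval $J'\subset I$ containing $J$ in its interior, and $\chi\in C_c^\infty(I;[0,1])$ equal to $1$ near $J'$. Until the last step of the proof, we replace $p$ and $\kappa$ by $\chi p$ and $\chi\kappa+1-\chi$. Both coefficients are then defined on $\mathbb R$, and $\kappa$ lies between two positive constants.

We use two standard facts about Sobolev spaces.

**(A)** We have $\|f\|_{L^\infty}^2\le C\|f\|_0\|f\|_1$. If $(u_i)$ is bounded in $H^k$ and $u_i\to u$ in $L^2$, then $u_i\rightharpoonup u$ in $H^k$. By interpolation, also $\partial_x^ju_i\to\partial_x^ju$ in $L^2\cap L^\infty$ for $j<k$.

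**(B)** Let $m\ge1$ and $|j|\le m$ be integers, and let $F\in C^{m+1}(\mathbb R)$. Then $H^m$ is an algebra. For $v\in H^m$, multiplication by $F(v)$ is a bounded operator on $H^j$, and this operator is a Lipschitz function of $v$ on bounded subsets of $H^m$. This follows from the chain and product rules for $j\ge0$, and by duality for $j<0$.

By (B), $N:H^k\to H^{k-3}$ is Lipschitz on bounded sets.

## 3. The weighted energy

For $j\ge0$ put

$$
\phi_j=\kappa^{(2j+1)/3},\qquad L_{j,g}w=\kappa w_{xxx}+(j+2)\kappa_xw_{xx}+gw_x .
$$

**Lemma 1.** *If $v\in H^4$, $g\in W^{1,\infty}$ and $w\in H^3$, then*

$$
2\int\phi_j\,w\,L_{j,g}w=\int\Big(\tfrac12(\phi_j\kappa)_{xxx}-(\phi_jg)_x\Big)w^2 .
$$

*Proof.* Let $\mu=\phi_j\kappa$. Then $\phi_jL_{j,g}w=\mu w_{xxx}+\frac32\mu_xw_{xx}+\phi_jgw_x$. Insert

$$
2ww_{xxx}=(w^2)_{xxx}-3(w_x^2)_x,\qquad 2ww_{xx}=(w^2)_{xx}-2w_x^2,\qquad 2ww_x=(w^2)_x
$$

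and integrate by parts. The two terms $\pm3\int\mu_xw_x^2$ cancel. ∎

### Differences in $L^2$

**Lemma 2.** *Let $u,v\in C_tH^4\cap C^1_tH^1$ on a time interval of length at most $1$. For all $s,t$ in that interval,*

$$
\|v(t)-u(t)\|_0\le C\Big(\|v(s)-u(s)\|_0+\sup_\tau\|e_v(\tau)-e_u(\tau)\|_0\Big),
$$

*where $C$ depends on $u,v$ only through bounds for $\|u\|_4$, $\|v\|_4$ and $\|e_v\|_{L^\infty}$.*

*Proof.* Let $z=v-u$. Then $N(v)-N(u)=L_{0,g}z+\rho$, where

$$
g=2\kappa'(v)u_{xx}+\tfrac12\kappa''(v)(u_x^2+u_xv_x+v_x^2)+p'(v)
$$

and $\rho$ is the change in $N(u)$ when its four coefficients are evaluated at $v$ instead of $u$. Since $H^4\subset W^{3,\infty}$, we have

$$\|g\|_{W^{1,\infty}}\le C,\qquad |\rho|\le C|z|,\qquad |v_t|=|e_v-N(v)|\le C.$$

Lemma 1 with $j=0$ gives

$$
\Big|\frac d{dt}\int\phi_0z^2\Big|\le C\|z\|_0^2+C\|e_v-e_u\|_0^2 .
$$

Apply Gronwall's inequality, forwards or backwards from $s$. ∎

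### The energy in $H^k$

Let $\Lambda=\partial_x^k+\sigma$, where $\sigma=(-1)^{\lfloor k/2\rfloor}$. Its symbol is $\sigma(1+\xi^k)$ for even $k$ and $\sigma(1+i\xi^k)$ for odd $k$. Thus $\Lambda:H^{j+k}\to H^j$ is an isomorphism for every $j\in\mathbb Z$. From now on,

$$
w=\Lambda v,\qquad \phi=\phi_k,\qquad E(v)=\int\phi(v)\,w^2 .
$$

The functional $E$ is continuous on $H^k$ and comparable to $\|v\|_k^2$.

A *low term* is a finite sum of products

$$
F(v)\,\partial_x^{j_1}v\cdots\partial_x^{j_l}v,\qquad F\text{ continuous},\quad l\ge1,\quad 1\le j_1,\dots,j_l\le k-1 .
$$

By (A), a low term is bounded in $L^2\cap L^\infty$ on bounded subsets of $H^k$. It also converges in $L^2\cap L^\infty$ along any sequence that is bounded in $H^k$ and converges in $L^2$. Since $k\ge4$, $N(v)$ is itself a low term.

**Lemma 3.** *There are low terms $a,b$ such that, with $R(v)=\int(aw^2+bw)$, every $C^1$ curve $v$ in $H^{k+3}$ satisfies*

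$$
\frac d{dt}E(v)=R(v)+\int\phi'(v)\,e_v\,w^2+2\int\phi\,w\,\Lambda e_v . \tag{2}
$$

*Moreover, $\|\Lambda N(v)\|_0\le C(1+\|w\|_3)$, where $C$ depends on $v$ only through a bound for $\|v\|_k$.*

*Proof.* Expand $\partial_x^kN(v)$ by the chain and product rules. Each term is a function of $v$ times a product of derivatives of $v$ whose orders add up to $k+3$ or $k+1$. These functions of $v$ are continuous, because $\kappa''$ and $p'$ are $C^k$.

The terms containing a derivative of order greater than $k$ add up to

$$
\kappa\,\partial_x^{k+3}v+(k+2)\kappa_x\,\partial_x^{k+2}v+g\,\partial_x^{k+1}v,
$$

where $g$ is a linear combination, with constant coefficients, of $\kappa'v_{xx}$, $\kappa''v_x^2$ and $p'$. In the coefficient $k+2$, the $k$ comes from $\kappa v_{xxx}$ and the $2$ from $2\kappa'v_xv_{xx}$.

Every other term has at least two differentiated factors. At most one of them has order $k$, because $2k>k+3$. Hence

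$$\partial_x^kN(v)=L_{k,g}\partial_x^kv+h\,\partial_x^kv+r_0$$

with $h,r_0$ low. It follows that

$$
\Lambda N(v)=L_{k,g}w+hw+r, \tag{3}
$$

where $r=r_0+\sigma\big(N(v)-L_{k,g}v-hv\big)$ is also low. This gives the bound on $\Lambda N(v)$.

Now substitute $v_t=e_v-N(v)$ in

$$\frac d{dt}E(v)=\int\phi'v_tw^2+2\int\phi\,w\,\Lambda v_t.$$

By (3) and Lemma 1, we obtain (2) with

$$
a=-\phi'N(v)-\tfrac12(\phi\kappa)_{xxx}+(\phi g)_x-2\phi h,\qquad b=-2\phi r .
$$

Both are low terms, since $3\le k-1$. ∎

The formula for $R$ makes sense on all of $H^k$. Fix $K$ such that $E<K$ on $U$, and let

$$
B=\{u\in H^k:\ E(u)\le K+2\}.
$$

This set is bounded in $H^k$, and $R$ is bounded on it. All constants below depend only on $K$, $k$, $X$ and the coefficients.

**Lemma 4.** *There are $c,C_0>0$ with the following property. If $u_i\in B$ and $u_i\to u$ in $L^2$, then $u\in B$ and*

$$
E(u_i)-E(u)\ge c\|u_i-u\|_k^2+o(1), \tag{4}
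$$

$$
|R(u_i)-R(u)|\le C_0\|u_i-u\|_k^2+o(1). \tag{5}
$$

*Proof.* Here write $w_i=\Lambda u_i$ and $w=\Lambda u$, so that $w_i\rightharpoonup w$ in $L^2$. Along the sequence, $\phi$ and $a$ converge uniformly and $b$ converges in $L^2$. Since $w_i^2-w^2=(w_i-w)^2+2w(w_i-w)$, we get

$$
E(u_i)-E(u)=\int\phi\,(w_i-w)^2+o(1),\qquad R(u_i)-R(u)=\int a\,(w_i-w)^2+o(1),
$$

with $\phi$ and $a$ evaluated at $u$. The first identity gives (4), and hence $u\in B$. The second then gives (5). ∎

## 4. A reversible Galerkin scheme

For $n\ge1$, let $P_n$ be the Fourier projection onto $|\xi|\le n$, and let $V_n=P_nL^2$. All Sobolev norms are equivalent on the Hilbert space $V_n$, and $\Lambda$ is an automorphism of it.

A *Galerkin solution with cutoff $n$* is a $C^1$ curve $v$ in $V_n$ such that

$$
P_n\big[\phi(v)\,\Lambda\big(v_t+N(v)\big)\big]=0. \tag{6}
$$

The operator $A(v)f=P_n(\phi(v)f)$ on $V_n$ is symmetric and satisfies $A(v)\ge\inf\phi>0$. So it is invertible, with uniformly bounded inverse, and (6) is the ordinary differential equation

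$$
v_t=-\Lambda^{-1}A(v)^{-1}P_n\big[\phi(v)\Lambda N(v)\big].
$$

The right side is Lipschitz on bounded subsets of $V_n$. Indeed, by (B) this holds for $A(v)$, hence for $A(v)^{-1}$, and for $\phi(v)\Lambda N(v)\in H^{-3}$, while $P_n:H^{-3}\to V_n$ is bounded. By the Picard–Lindelöf theorem, (6) can be solved from any point of $V_n$, in both time directions, for as long as $E(v)$ stays bounded.

**Lemma 5.** *While a Galerkin solution with cutoff $n$ lies in $B$, it satisfies*

$$
\|e_v\|_0+\|e_v\|_{L^\infty}+\Big|\frac d{dt}E(v)-R(v)\Big|\le Cn^{-1/2}. \tag{7}
$$

*Proof.* Let $f=\phi\Lambda e_v$. It belongs to $L^2$ by Lemma 3, and (6) says that $f\perp V_n$. Since $\Lambda v_t\in V_n$,

$$
\int\frac{f^2}{\phi}=\int f\,\Lambda e_v=\int f\,\Lambda N(v).
$$

By Lemma 3 and $w\in V_n$, it follows that $\|f\|_0\le C(1+\|w\|_3)\le Cn^3$.

The function $f$ has only frequencies $|\xi|>n$. Applying (B) to $1/\phi$, we find for $j=0,1$ that

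$$
\|e_v\|_j\le C\|f/\phi\|_{j-k}\le C\|f\|_{j-k}\le Cn^{j-k}\|f\|_0\le Cn^{j-1},
$$

where the last step uses $k\ge4$. By (A), $\|e_v\|_{L^\infty}\le Cn^{-1/2}$.

Finally, the last term of (2) equals $2\int wf$, which vanishes because $w\in V_n$. The middle term is bounded by $C\|e_v\|_{L^\infty}$. ∎

In particular, $|\frac d{dt}E(v)|\le C_1$ while $v\in B$, with $C_1$ independent of $n$. Fix $T>0$ such that

$$
T\le1,\qquad C_1T\le1,\qquad 2C_0T<c. \tag{8}
$$

Suppose that a Galerkin solution has $E<K+1$ at some time in $[0,T]$. By continuity, it then exists on all of $[0,T]$, it stays in $B$, and its energy varies by at most $1$.

## 5. Strong convergence

Fix $v_0\in U$. Let $v^n$ be the Galerkin solution with cutoff $n$ and $v^n(0)=P_nv_0$. For large $n$, it maps $[0,T]$ into $B$. By Lemmas 2 and 5, $(v^n)$ is Cauchy in $C([0,T];L^2)$. Call its limit $v$. By Lemma 4, $v(t)\in B$ and

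$$
E(v(t))\le E(v_0)+1<K+1\qquad(0\le t\le T). \tag{9}
$$

Consider a sequence of Galerkin solutions $u_i:[0,T]\to B$ whose cutoffs tend to infinity. We say that it is *anchored at $s\in[0,T]$* if $u_i(s)\to v(s)$ strongly in $H^k$. We call it *anchored* if this holds for some $s$. We need two observations.

- For every $s$ there is a sequence anchored at $s$. Start the scheme at time $s$ from $P_nv(s)$, which has energy less than $K+1$ for large $n$, by (9).
- Every anchored sequence converges to $v$ in $C([0,T];L^2)$. To see this, apply Lemmas 2 and 5 to $u_i$ and $v^i$, starting from the anchor time.

**Proposition 6.** *Every anchored sequence converges to $v$ in $C([0,T];H^k)$.*

*Proof.* Define

$$
D=\sup\ \limsup_{i\to\infty}\|u_i(t)-v(t)\|_k^2,
$$

where the supremum is over all anchored sequences and all $t\in[0,T]$. It is finite because $B$ is bounded.

Let $(u_i)$ be anchored at $s$, and let $t\in[0,T]$. Choose a second sequence $(\tilde u_i)$ anchored at $t$. Integrate the energy relation in (7) from $s$ to $t$ for both sequences, and subtract. Since $E(u_i(s))\to E(v(s))$ and $E(\tilde u_i(t))\to E(v(t))$, the result is

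$$
\big[E(u_i(t))-E(v(t))\big]+\big[E(\tilde u_i(s))-E(v(s))\big]
=\int_s^t\big(R(u_i)-R(\tilde u_i)\big)\,d\tau+o(1).
$$

By (4), the first bracket is at least $c\|u_i(t)-v(t)\|_k^2+o(1)$, and the second has nonnegative lower limit.

The integrand is uniformly bounded. For each $\tau$, comparing both of its terms with $R(v(\tau))$ by (5) gives

$$\limsup_i|R(u_i(\tau))-R(\tilde u_i(\tau))|\le2C_0D.$$

Fatou's lemma therefore yields

$$
c\,\limsup_i\|u_i(t)-v(t)\|_k^2\le2C_0TD .
$$

Taking the supremum gives $cD\le2C_0TD$. By (8), $D=0$. Thus every anchored sequence converges in $H^k$ at every time.

It remains to prove uniformity. Let $t_i\to t$. Then $u_i(t_i)\to v(t)$ in $L^2$, and

$$
E(u_i(t_i))=E(u_i(t))+O(|t_i-t|)\longrightarrow E(v(t)).
$$

By (4), $u_i(t_i)\to v(t)$ in $H^k$. The same holds for subsequences of $(u_i)$, since they are also anchored.

If $(u_i)$ were not Cauchy in $C([0,T];H^k)$, two subsequences would stay a fixed distance apart in $H^k$ at some times $t_l$. We may assume that $t_l\to t$. At those times both subsequences tend to $v(t)$, a contradiction. ∎

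## 6. Proof of the theorem

**Existence.** The sequence $(v^n)$ is anchored at $0$. By Proposition 6, $v\in C([0,T];H^k)$ and $v^n\to v$ in that space. The residuals tend to zero by (7), so

$$
v(t)=v_0-\int_0^tN(v(\tau))\,d\tau .
$$

Since $N(v)\in C([0,T];H^{k-3})$, the function $v$ is a solution in $Y$. Denote it by $S(v_0)$.

**Uniqueness.** This is Lemma 2 with zero residuals.

**Continuous dependence.** Let $v_{0,i}\to v_0$ in $U$. Apply the construction to each $v_{0,i}$. It provides a Galerkin solution $u_i:[0,T]\to B$, with cutoff at least $i$, such that

$$
\sup_t\|u_i(t)-S(v_{0,i})(t)\|_k\le1/i .
$$

Then $u_i(0)\to v_0$ in $H^k$, so $(u_i)$ is anchored at $0$ for the solution $S(v_0)$. By Proposition 6, $S(v_{0,i})\to S(v_0)$ in $C([0,T];H^k)$. The time derivatives converge in $C([0,T];H^{k-3})$, because $N$ is Lipschitz on $B$.

**Return to the original coefficients.** The solutions just constructed satisfy $\|v_t\|_{L^\infty}=\|N(v)\|_{L^\infty}\le C$. Decrease $T$ so that $CT<\operatorname{dist}(J,\mathbb R\setminus J')$. They then take values in a compact subset of the interior of $J'$, and so they solve the original equation.

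Let $u\in Y$ be another $I$-valued solution of the original equation with $u(0)=v_0$. Near any time at which $u=v$, the function $u$ takes values in $J'$. It therefore solves the modified equation near that time, and equals $v$ there by Lemma 2. The set of times at which $u=v$ is thus open and closed in $[0,T]$, and it contains $0$. Hence $u=v$. ∎
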